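\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Finitely many moments force Lamperti statistics in continuous-time random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time average of one observable, taking $d$ distinct values, along a continuous-time random walk whose sojourn time laws are arbitrary and may differ from site to site. We prove that finitely many moments of this average, their number depending only on $d$, control its whole distribution. If they are nearly constant over a long but finite window, the distribution is close to a Lamperti law, uniformly over all sojourn time laws. If they converge, the distribution converges to a Lamperti law. This gives necessary and sufficient conditions for the ergodic and the weakly nonergodic regimes, which are the same at fixed time and at fixed number of jumps. A list of $3d$ expectation values certifies convergence for every model, while $d-1$ cannot do so. For almost every Lamperti limit, $d$ moments are enough.
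\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Equilibrium Statistical Mechanics replaces the average along one long trajectory by an average over an ensemble. The replacement can fail even when every state is visited again and again, because a few very long sojourns may fill a finite fraction of the observation time. Time averages then remain random. This is the weak ergodicity breaking of Bouchaud \cite{Bou}, and its standard model is the continuous-time random walk (CTRW). Applications call for some generality. The bright and dark periods of a blinking nanocrystal \cite{Brok} need not have the same statistics, and a truncated power law produces nonergodic behavior only during a long transient \cite{MA}.

For a common power law sojourn time density, Rebenshtok and Barkai \cite{RB} found that time averages follow the generalized arcsine laws of Lamperti \cite{Lam} and of Barlow, Pitman and Yor \cite{BPY}. Saa and Venegeroles \cite{SV} allowed arbitrary, site-dependent densities and expressed the generating function of a time average as a limit of ratios of derivatives of Laplace exponents. They did not determine when this limit exists. From examples with identical densities, they suggested that Lamperti laws are the only possible outcome.

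Direct limit theorems for inhomogeneous models assume power law or regularly varying tails \cite{DGB,Yam}. The converse theorems we know are of two kinds. Lamperti's theorem for two classes of states \cite{Lam} and its extensions to several classes \cite{Yano,SY} start from the convergence of the joint law of all the occupation fractions. The results on Breiman's conjecture \cite{Bre,FJT,MZ} start from a single average, but require the sojourn time to be independent of the value of the observable. For recent work on that conjecture, including an account of a full proof announced by Lenzi, see \cite{Pav}. Converses of both kinds concern the infinite time limit of one fixed model.

Here we treat a single observable with $d$ distinct values, on a lattice with arbitrary non-identical sojourn time laws, and we assume information on only finitely many moments over a finite window. Put
\begin{equation}
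K_2=2,\qquad K_3=4,\qquad K_d=d(d-1)(d^2-4d+5)\quad(d\ge4).
\label{Kd}
\end{equation}
Our main result, Theorem \ref{th1}, is that a plateau of the first $K_d$ moments forces the time average to be close to a Lamperti law, uniformly over all sojourn time laws. At fixed number of jumps, $2d-2$ moments and $d+2$ generic values of the generating function do the same. This count, $3d$, is optimal within a factor of three. Theorem \ref{th2} then determines exactly when a time average has a limit law. In particular, it proves the suggestion of \cite{SV} for non-identical laws as well.

Section \ref{sec2} describes the model. In Section \ref{sec3} a plateau is converted into linear differential equations, whose positive solutions are found in Section \ref{sec4}. The two theorems are deduced in Section \ref{sec5}. Section \ref{sec6} discusses how many expectation values are needed, with explicit examples, and Section \ref{sec7} lists what is left open. Three technical arguments are given in the appendices.

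\section{CTRW models with non-identical sojourn times}
\label{sec2}

The walker moves on the sites $x=1,\dots,L$. About the sequence of visited sites we assume only that the number $n_x$ of visits to $x$ in $n$ steps satisfies $n_x/n\to P^{eq}_x$ almost surely, with constants $P_x^{eq}>0$. Every irreducible Markov chain qualifies. The $i$th visit to $x$ lasts a time $\tau_{x,i}\in(0,\infty)$ with an arbitrary law $\psi_x$. These times are independent of each other and of the sequence of sites.

Let the observable $\mathcal O_x$ take the distinct values $a_1<\dots<a_d$, with $d\ge2$. We write $A_n$ for its time average over the first $n$ sojourns, which is the ensemble of \cite{SV}, and $B_t$ for its time average over $[0,t]$. The observable and the law of the sequence of sites are fixed throughout. Constants $C$ in general estimates do not depend on the $\psi_x$. Define
\begin{equation}
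\nu_j=\sum_{x:\,\mathcal O_x=a_j}P^{eq}_x\psi_x,\qquad
h_j(s)=\int(1-e^{-s\tau})\,\nu_j(\dd\tau),\qquad
\nu=\sum_j\nu_j,\qquad H=\sum_jh_j .
\end{equation}
The function $H$ is concave and increases continuously from $0$ to $1$, so that
\begin{equation}
\min(1,\lambda)\le H(\lambda s)/H(s)\le\max(1,\lambda).
\label{doubling}
\end{equation}
Moreover, $s^r|h_j^{(r)}(s)|\le r!\,H(s)$. We put $U_j=1+\xi a_j$ and let $I$ be the interval of real $\xi$ for which all $U_j>0$.

\subsection{Lamperti laws}

For $0\le\alpha\le1$ and a probability vector $p$, the Lamperti law $\mathcal L_{\alpha,p}$ has the generating function
\begin{equation}
\int\frac{\mathcal L_{\alpha,p}(\dd a)}{1+\xi a}=\frac{\Phi_p(\alpha-1)}{\Phi_p(\alpha)},
\qquad \Phi_c(\beta)=\sum_jc_jU_j^\beta .
\label{lamperti}
\end{equation}
For $0<\alpha<1$ it is the law of
\begin{equation}
Y=\frac1T\sum_ja_jT_j,\qquad T=\sum_jT_j,
\label{stable}
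\end{equation}
where the $T_j$ are independent and $Ee^{-sT_j}=e^{-p_js^\alpha}$ \cite{BPY,RB}. For $\alpha=0$ it is $\sum_jp_j\delta_{a_j}$, and for $\alpha=1$ it is the point mass at $\sum_jp_ja_j$. Its variance is $1-\alpha$ times that of $\sum_jp_j\delta_{a_j}$.

\subsection{Plateaus and profiles}

To obtain uniform statements we work with a sequence of models, in which the laws $\psi_x$ may change from term to term. Each model comes with a scale: either a number of jumps $n\to\infty$, or a time $t$ such that $H(1/t)\to0$. The latter condition says that many jumps occur before $t$. We suppress the index of the sequence, and write $u\asymp u'$ when $u/u'$ stays in a compact subset of $(0,\infty)$.

A function $f$ has the \emph{plateau value} $g$ if $Ef(A_{n'})\to g$ for every sequence $n'\asymp n$. At fixed time the condition is $Ef(B_{t'})\to g$ for every $t'\asymp t$. A sequence $s$ is \emph{admissible} if $nH(s)\asymp1$, respectively $st\asymp1$. By (\ref{doubling}), $\lambda s$ is then admissible for each $\lambda>0$.

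For admissible $s$, consider the functions
\begin{equation}
\lambda\mapsto h_j(\lambda s)/H(s),\qquad j=1,\dots,d .
\label{profile}
\end{equation}
They are analytic in $\mathrm{Re}\,\lambda>0$ and bounded there by $C(1+|\lambda|)$. By Montel's theorem, every subsequence has a further subsequence along which they converge locally uniformly, with all derivatives. We call such a limit a \emph{profile}. Its components are non-negative on $(0,\infty)$, and their sum lies between $\min(1,\lambda)$ and $\max(1,\lambda)$.

\section{Moments of time-averaged observables}
\label{sec3}

We first replace the walk by one whose sites are drawn independently with law $P^{eq}$. Let $B'_t$ be its time average over $[0,t]$. Let $A'_\ell$ be its time average over an independent Poisson number of sojourns, of mean $\ell$, with $A'_\ell=a_1$ if there are none. Appendix \ref{appA} gives a coupling under which
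\begin{equation}
A_n-A'_\ell\to0\quad(\ell\sim n\to\infty),\qquad B_t-B'_t\to0\quad(H(1/t)\to0)
\label{coupling}
\end{equation}
in probability, uniformly in the $\psi_x$. The primed and unprimed averages therefore have the same plateaus for continuous $f$.

For a number $G$ and $\xi\in I$, put
\begin{equation}
H(s,\xi)=\sum_jh_j(sU_j),\qquad \Delta(s,\xi)=\sum_j\left(U_j^{-1}-G\right)h_j(sU_j).
\end{equation}
In the Poisson model the times $t_j$ spent at the values $a_j$ are independent, with Laplace transforms $e^{-\ell h_j}$. On the event $\Omega$ that there is at least one sojourn,
$(1+\xi A'_\ell)^{-1}=\sum_jt_j\int_0^\infty\exp(-s\sum_iU_it_i)\,\dd s$.
Also, $\Omega$ has probability $1-e^{-\ell}=\ell\int_0^\infty e^{-\ell H(s,\xi)}\partial_sH(s,\xi)\,\dd s$. Hence
\begin{equation}
E\left(\frac1{1+\xi A'_\ell}-G;\,\Omega\right)=\ell\int_0^\infty e^{-\ell H(s,\xi)}\,\partial_s\Delta(s,\xi)\,\dd s .
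\label{fixedn}
\end{equation}
At fixed time, the $(r+1)$th sojourn contributes $(1-H(s,\xi))^r\sum_jh_j(sU_j)/(sU_j)$ to $\int_0^\infty Ee^{-st(1+\xi B'_t)}\dd t$. Summing over $r$ gives
\begin{equation}
s\int_0^\infty Ee^{-st(1+\xi B'_t)}\,\dd t-G=\frac{\Delta(s,\xi)}{H(s,\xi)} .
\label{fixedt}
\end{equation}
These are rearrangements of the usual transform formulas \cite{GL,RB,SV}. What matters is that the same function $\Delta$, which is linear in the $h_j$, governs both.

Given real numbers $m_1,\dots,m_K$, we now take $G=1+\sum_{k=1}^Km_k(-\xi)^k$ and let $\Delta_k(s)$ be the coefficient of $\xi^k$ in $\Delta$. Put $D=s\,\dd/\dd s$ and $M_k=\sum_ja_j^kh_j$, so that $M_0=H$. Taylor's formula reads $h_j(sU_j)=\sum_k(\xi a_j)^k\binom Dkh_j(s)$. It gives $\Delta_0=0$ and
\begin{equation}
\Delta_k=-\binom{D-1}{k-1}M_k-\sum_{i=1}^k(-1)^im_i\binom D{k-i}M_{k-i},\qquad1\le k\le K .
\label{Deltak}
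\end{equation}

\begin{lemma}
\label{lem1}
In either ensemble, the powers $a,\dots,a^K$ have the plateau values $m_1,\dots,m_K$ if and only if $\Delta_k(s)/H(s)\to0$ for all $k\le K$ and all admissible $s$. Equivalently, every profile solves $\Delta_1=\dots=\Delta_K=0$.

At fixed number of jumps, if $(1+\xi a)^{-1}$ has a plateau value $g$ for some $\xi\in I$, then every profile solves $\Delta(\cdot,\xi)=0$ with $G=g$.
\end{lemma}

The two forms of the condition are equivalent by the compactness of (\ref{profile}). To prove the lemma at fixed time, let $\epsilon_k(u)=E(B'_{ut})^k-m_k$. These functions are uniformly bounded and uniformly Lipschitz in $\log u$, because $|t\,\dd B'_t/\dd t|\le a_d-a_1$. At $s=\lambda/t$, the coefficient of $\xi^k$ on the left of (\ref{fixedt}) is
\begin{equation}
\frac{(-1)^k\lambda^{k+1}}{k!}\int_0^\infty u^ke^{-\lambda u}\epsilon_k(u)\,\dd u .
\label{abel}
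\end{equation}
If $\epsilon_k\to0$ locally uniformly, then (\ref{abel}) tends to zero locally uniformly in $\lambda$. The converse follows from the Arzel\`a--Ascoli theorem and the uniqueness of Laplace transforms. On the right of (\ref{fixedt}), the series $H(s,\xi)/H(s)$ starts with $1$, and each of its coefficients is bounded. So the first $K$ coefficients of $\Delta/H(s,\xi)$ tend to zero exactly when those of $\Delta/H(s)$ do. This proves the fixed time case. The case of fixed $n$ is derived from (\ref{fixedn}) in Appendix \ref{appB}.

\section{Positive solutions of the plateau equations}
\label{sec4}

Suppose that the first $K\ge d$ moments have plateau values $m_k$, with variance $v=m_2-m_1^2>0$. In particular $a_1<m_1<a_d$. In this section $h=(h_1,\dots,h_d)$ denotes a profile and $H$ the sum of its components. We shall use the polynomials
\begin{equation}
Q(a)=\prod_{j=1}^d(a-a_j),\qquad W(a)=(a-a_1)(a_d-a)\prod_{j=2}^{d-1}(a-a_j)^2 .
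\end{equation}
The second has degree $2d-2$ and is non-negative on $[a_1,a_d]$.

\subsection{Reduction to finitely many exponents}
\label{sec4A}

Let $\phi(\xi)=\exp\sum_{k=1}^K(-1)^{k-1}m_k\xi^k/k$, so that $\xi\phi'/\phi=1-G$. Define a linear functional $\mu_\beta$ on the polynomials of degree at most $K$ by
\begin{equation}
\sum_{k=0}^K\binom\beta k\mu_\beta(a^k)\,\xi^k=\phi(\xi)^\beta+O(\xi^{K+1}).
\label{mu}
\end{equation}
Applying $1-\beta^{-1}\xi\partial_\xi$ shows that the numbers $\mu_\beta(a^k)$ solve the recursion $\Delta_k=0$ for the $M_k$, with $D$ replaced by $\beta$ and $M_0=1$. For $k\ge1$, the coefficient of $\xi^k$ in $\phi^\beta$ is a polynomial in $\beta$ that vanishes at $0$. Hence $(1-\beta)\cdots(k-1-\beta)\mu_\beta(a^k)$ is a real polynomial in $\beta$.

The identity $1+\xi a=(1+\xi m_1)(1+\xi'(a-m_1))$, with $\xi'=\xi/(1+\xi m_1)$, shows that (\ref{mu}) also holds with $a-m_1$ in place of $a$ and central moments in $\phi$. In that form $\log\phi=O(\xi^2)$, so the coefficient of $\xi^k$ in $\phi^\beta$ has degree at most $k/2$ in $\beta$. Consequently, for $\deg f\le K$,
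\begin{equation}
\mu_\beta(f)=f(m_1)+\frac{vf''(m_1)}{2(1-\beta)}+O(\beta^{-2}),\qquad\beta\to\infty,
\label{large}
\end{equation}
with no error term when $f$ is quadratic.

Put $\Pi(\beta)=\prod_{k=1}^K\binom{\beta-1}{k-1}$ and $R_f(\beta)=\Pi(\beta)\mu_\beta(f)$, which is a polynomial. Eliminating $M_1,M_2,\dots$ in turn from the equations $\Delta_k=0$ gives
\begin{equation}
\Pi(D)\sum_jf(a_j)h_j=R_f(D)H .
\label{elim}
\end{equation}
Assume that some $f$ of degree at most $K$ vanishes at all the $a_j$ and has $R_f\not\equiv0$. By (\ref{large}), $f=Q$ qualifies if $Q(m_1)\ne0$. If $K\ge2d-2$, then $f=W$ always qualifies, since $W$ and $W''$ have no common zero in $(a_1,a_d)$.

Then $R_f(D)H=0$ is a linear equation with constant coefficients in the variable $\log s$. Using (\ref{elim}) once more, with the Lagrange polynomials of the points $a_j$, we obtain a finite expansion
\begin{equation}
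h(s)=\sum_\beta s^\beta c_\beta(\log s),
\label{expansion}
\end{equation}
with complex exponents $\beta$ and nonzero vector polynomials $c_\beta$. Each term solves the equations separately. So does $cs^\beta$, where $c$ is the leading coefficient of $c_\beta$, as one sees by applying a power of $D-\beta$. This means that
\begin{equation}
\Phi_c(\beta-1)=G\,\Phi_c(\beta)+O(\xi^{K+1}).
\label{mode}
\end{equation}

Now we use positivity. Let $\alpha$ be the largest real part of an exponent, and let $r$ be the largest degree of the $c_\beta$ with $\mathrm{Re}\,\beta=\alpha$. As $s\to\infty$,
\begin{equation}
s^{-\alpha}(\log s)^{-r}h(s)=\Theta(\log s)+o(1),
\end{equation}
where $\Theta\not\equiv0$ is a vector of trigonometric polynomials. Since $h\ge0$ and $\Theta$ is almost periodic, $\Theta\ge0$, and its mean is non-negative and nonzero. Thus $\alpha$ is itself an exponent, $c_\alpha$ has degree $r$, and its leading coefficient is a positive multiple of a probability vector $p$. The same argument at $s\to0$ shows that the smallest real part $\alpha'$ is an exponent. The bound $H\le\max(1,s)$ gives $0\le\alpha'\le\alpha\le1$.

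By (\ref{mode}) and (\ref{lamperti}), $m_1,\dots,m_K$ are the moments of $\mathcal L_{\alpha,p}$. Since $v>0$, we have $\alpha<1$, and $p$ has at least two nonzero entries. In particular $\Pi(\beta)\ne0$ for every exponent, and (\ref{elim}) gives
\begin{equation}
\sum_jc_jf(a_j)=\mu_\beta(f)\sum_jc_j,\qquad\deg f\le K .
\label{quadrature}
\end{equation}
Taking Lagrange polynomials, we see that $\sum_jc_j\ne0$, and that $c$ is determined up to a factor by $\beta$ and the $m_k$. It follows that $\mu_\beta(f)=0$ whenever $f$ vanishes at all the $a_j$.

\subsection{Uniqueness of the index}
\label{sec4B}

From now on in this section, $K\ge2d-2$. If $\alpha=0$, all exponents have real part $0$, and $r=0$ because $h$ is bounded near $s=0$.

Let $\alpha>0$, and take the variables (\ref{stable}). The sum $\sum_jU_jT_j=T(1+\xi Y)$ has the law of $\Phi_p(\alpha)^{1/\alpha}T$. By (\ref{mu}) and (\ref{quadrature}), $\Phi_p(\alpha)^{1/\alpha}=\phi+O(\xi^{K+1})$. Taking moments of order $\beta\in(0,\alpha)$ and comparing with (\ref{mu}), we find
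\begin{equation}
\mu_\beta(f)=\frac{E\left(T^\beta f(Y)\right)}{ET^\beta},\qquad ET^\beta=\frac{\Gamma(1-\beta/\alpha)}{\Gamma(1-\beta)} .
\label{tilt}
\end{equation}
This extends to $\beta=0$ by continuity. It is the change of measure that underlies the two-parameter Poisson--Dirichlet laws \cite{PY}.

The variable $Y$ has no atoms, so $W(Y)>0$ almost surely. Since $T^\beta\ge\min(1,T)$, there is a constant $\kappa>0$ with
\begin{equation}
\mu_\beta(W)\ge\kappa(\alpha-\beta),\qquad0\le\beta<\alpha .
\label{positive}
\end{equation}
But $\mu_{\alpha'}(W)=0$, and therefore $\alpha'=\alpha$. The bound also shows that $\alpha$ is a simple root of $R_W$, so $R_W(D)H=0$ forces $r=0$. In all cases, then,
\begin{equation}
h(s)=b\,p\,s^\alpha+\sum_{\gamma\ne0}c^{(\gamma)}s^{\alpha+i\gamma},
\label{logperiodic}
\end{equation}
with $b>0$, finitely many real $\gamma$, and constant vectors $c^{(\gamma)}$.

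The pair $(\alpha,p)$ does not depend on the profile. Indeed, any Lamperti law with the moments $m_1,\dots,m_K$ satisfies (\ref{mode}), hence (\ref{quadrature}). Two such laws have the same index by (\ref{positive}), and then the same weights.

\subsection{Absence of log-periodic terms}
\label{sec4C}

Suppose that (\ref{logperiodic}) contains a term $cs^\beta$ with $c\ne0$, $\beta=\alpha+i\gamma$ and $\gamma\ne0$.

For $d=2$ this is impossible, because $\mu_\beta(Q)=Q(m_1)+v/(1-\beta)$ has at most one zero. For $d=3$, consider the real polynomials
\begin{equation}
(1-\beta)(2-\beta)\mu_\beta(Q),\qquad(1-\beta)(2-\beta)(3-\beta)\mu_\beta\bigl((a-m_1)Q\bigr).
\end{equation}
By (\ref{large}) they have degree at most two, and their coefficients of $\beta^2$ are $Q(m_1)$ and $vQ'(m_1)$. These are not both zero. Yet both polynomials vanish at the three points $\alpha$ and $\alpha\pm i\gamma$, a contradiction.

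For general $d$, introduce
\begin{equation}
F(\xi)=\frac{\Phi_p(\alpha-1)\Phi_c(\beta)-\Phi_c(\beta-1)\Phi_p(\alpha)}{\xi}
=\sum_{i\ne j}p_ic_j(a_j-a_i)\,U_i^{\alpha-1}U_j^{\beta-1}.
\label{F}
\end{equation}
Equation (\ref{mode}) gives $F=O(\xi^K)$. The coefficients in (\ref{F}) are not all zero, since $p$ has two nonzero entries. Appendix \ref{appC} shows that such a sum is not identically zero, and that its order of vanishing at $\xi=0$ is less than $d(d-1)(d^2-4d+5)$. Thus no log-periodic term survives when $K\ge K_d$.

Alternatively, keep $K=2d-2$ and work at fixed number of jumps. Suppose that $(1+\xi_la)^{-1}$ has a plateau value $g_l$ at each of $d+2$ nonzero points $\xi_l\in I$. Insert (\ref{logperiodic}) in the second part of Lemma \ref{lem1} and separate the exponents. At $\xi_l$ we get $\Phi_p(\alpha-1)=g_l\Phi_p(\alpha)$ and $\Phi_c(\beta-1)=g_l\Phi_c(\beta)$, whence
\begin{equation}
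F(\xi_1)=\dots=F(\xi_{d+2})=0 .
\label{zeros}
\end{equation}
We rule this out by a dimension count, of the kind used by Sontag \cite{Son} for parameter identification.

Normalize $\sum_jc_j=1$. The $m_k$ are polynomials in $(\alpha,p)$, and $c$ is given by (\ref{quadrature}). Hence $F$ is a real analytic function of $\xi\in I$ and of the $d+1$ real parameters $\theta=(\alpha,p,\gamma)$, $\gamma\ne0$. Since $F\not\equiv0$ in $\xi$, at each zero there is a $k$ with $\partial_\xi^k|F|^2=0\ne\partial_\xi^{k+1}|F|^2$. By the implicit function theorem, all these zeros lie on countably many smooth graphs $\xi=\zeta(\theta)$. The tuples that satisfy (\ref{zeros}) for some $\theta$ therefore lie in countably many smooth images of open subsets of $\mathbb R^{d+1}$. Together with the tuples that have a zero entry, they form a null set $\mathcal N\subset I^{d+2}$, which depends only on $a_1,\dots,a_d$.

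\section{Ergodic and weakly nonergodic regimes}
\label{sec5}

By a \emph{test list} we mean either of the following.
\begin{itemize}
\item[(a)] The powers $a,\dots,a^{K_d}$, in either ensemble.
\item[(b)] The $3d$ functions $a,\dots,a^{2d-2}$ and $(1+\xi_la)^{-1}$, $1\le l\le d+2$, with $(\xi_l)\in I^{d+2}\setminus\mathcal N$, at fixed number of jumps.
\end{itemize}
We have shown that if a test list has a plateau with $v>0$, then every profile equals $p\lambda^\alpha$, for one pair $(\alpha,p)$. By (\ref{lamperti}), this profile solves $\Delta_k=0$ for \emph{every} $k$ when the $m_k$ are the moments of $\mathcal L_{\alpha,p}$. Lemma \ref{lem1}, used now in the other direction, shows that all moments have these plateau values. The time averages are bounded, so they converge in law to $\mathcal L_{\alpha,p}$ along every $n'\asymp n$, or $t'\asymp t$. If $v=0$ they converge to the constant $m_1$, whose law is a Lamperti law with $\alpha=1$. This leads to the main result, in which distances between laws are taken in the L\'evy metric.

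\begin{theorem}
\label{th1}
Fix a test list. For every $\varepsilon\in(0,1)$ there is a $\delta>0$ such that the following holds for all sojourn time laws $\psi_1,\dots,\psi_L$. Suppose that $n\ge1/\delta$ and that, for each $f$ in the list, $Ef(A_{n'})$ varies by at most $\delta$ over $\delta n\le n'\le n/\delta$. Then a single Lamperti law is within $\varepsilon$ of the law of $A_{n'}$ for all $\varepsilon n\le n'\le n/\varepsilon$.

For list (a) the same holds for $B_t$, with $n\ge1/\delta$ replaced by $H(1/t)\le\delta$.
\end{theorem}

Indeed, if the statement failed for some $\varepsilon$, there would be a sequence of counterexamples with $\delta\to0$. Along a subsequence, the finitely many expectations converge at the scale $n$ or $t$, and hence have plateau values. The preceding paragraph then contradicts the choice of the sequence.

The infinite time limit of a fixed model can now be classified.

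\begin{theorem}
\label{th2}
For arbitrary fixed laws $\psi_1,\dots,\psi_L$, the following are equivalent.
\begin{itemize}
\item[(i)] $A_n$ has a non-degenerate limit law.
\item[(ii)] $B_t$ has a non-degenerate limit law.
\item[(iii)] The expectations in some test list converge, and the limiting variance is positive.
\item[(iv)] The tail $\nu(\tau,\infty)$ is regularly varying with index $-\alpha$, where $0\le\alpha<1$, and $\nu_j(\tau,\infty)/\nu(\tau,\infty)\to p_j$ for every $j$, with at least two $p_j$ nonzero.
\end{itemize}
Both limit laws are then $\mathcal L_{\alpha,p}$. Furthermore, $A_n$ converges in probability to a constant $m$ if and only if $B_t$ does, and this happens exactly when, as $s\to0$,
\begin{equation}
\sum_j(a_j-m)h_j(s)=o(H(s)),\qquad\sum_j(a_j-m)^2\bigl(h_j(s)-sh_j'(s)\bigr)=o(H(s)).
\label{ergodic}
\end{equation}
\end{theorem}

For a fixed model, admissible sequences tend to $0$. Conversely, every sequence $s\to0$ is admissible for $n=\lceil1/H(s)\rceil$ and for $t=1/s$. Each of (i) and (ii) implies (iii). By the argument preceding Theorem \ref{th1}, (iii) implies
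\begin{equation}
h_j(\lambda s)/H(s)\to p_j\lambda^\alpha,\qquad s\to0,
\label{RV}
\end{equation}
with $\alpha<1$ and two nonzero weights, and (\ref{RV}) implies (i) and (ii).

To connect (\ref{RV}) with (iv), note that $h_j(s)/s$ is the Laplace transform of the monotone function $\nu_j(\tau,\infty)$. For $0\le\alpha<1$ and slowly varying $S$, Karamata's theorem (\cite{Feller}, Section XIII.5) states that
\begin{equation}
\nu_j(\tau,\infty)\sim\tau^{-\alpha}S(\tau)\quad\Longleftrightarrow\quad h_j(s)\sim\Gamma(1-\alpha)s^\alpha S(1/s).
\end{equation}
Apply it to $\nu$ and to each $\nu_j$ with $p_j>0$. These weights add up to one, so the remaining components are negligible on both sides.

For the last assertion, shift the observable so that $m=0$, and use Lemma \ref{lem1} with $K=2$ and $m_1=m_2=0$. Then $\Delta_1=-M_1$ and $\Delta_2=(1-D)M_2$, which gives (\ref{ergodic}) and completes the proof.

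Ergodicity in the sense of \cite{SV} is the case $m=\sum_xP_x^{eq}\mathcal O_x$ of (\ref{ergodic}). In our notation, the general formula of that paper for the limiting generating function is
\begin{equation}
\lim_{s\to0}\frac{\sum_jh_j'(sU_j)}{\sum_jU_jh_j'(sU_j)} .
\label{SVformula}
\end{equation}
If this limit exists for $\xi$ in an interval, then (\ref{fixedn}), with $G$ equal to the limit, shows that $A_n$ converges in law. By Theorem \ref{th2}, (\ref{SVformula}) must then have the form (\ref{lamperti}).

\section{How many expectation values are needed}
\label{sec6}

For identical laws $\psi_x$, the $h_j$ are proportional to $H$, and the equations $\Delta_1=\Delta_2=0$ already give $DH=\alpha H$. Two moments are then enough for any $d$, as is familiar from \cite{FJT,MZ}. For non-identical laws, the number must grow with $d$.

\subsection{Slowly drifting tails}

Take any observable and any $d-1$ functions among the powers $a^k$ and the functions $(1+\xi a)^{-1}$. We construct a model in which their expectations converge, in both ensembles, while the time average has no limit law.

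Their means under $\mathcal L_{\alpha,p}$ define a smooth map from the $d$-dimensional set $\{0<\alpha<1,\ p_j>0\}$ to $\mathbb R^{d-1}$. By the constant rank theorem, applied near a point of maximal rank, this map is constant on some non-constant smooth arc $(\alpha(u),p(u))$, $|u|\le1$. For large $\tau$, set
\begin{equation}
\nu_j(\tau,\infty)=p_j(u(\tau))\exp\left(-\int_e^\tau\alpha(u(y))\frac{\dd y}y\right),\qquad u(\tau)=\sin\log\log\tau .
\end{equation}
Since $\tau u'(\tau)\to0$, these functions eventually decrease to zero. We put the remaining mass of $\nu_j$ in a bounded interval, and give the same law to all sites with $\mathcal O_x=a_j$.

Let $s\to0$ with $u(1/s)\to u$. The ratio $\nu_j(y/s,\infty)/\nu(1/s,\infty)$ tends to $p_j(u)y^{-\alpha(u)}$. It is bounded by a constant times $\max(1,y^{-\alpha^*})$, where $\alpha^*=\max_u\alpha(u)<1$. By dominated convergence the profile is $p(u)\lambda^{\alpha(u)}$. Because $\alpha(u)>0$, every sequence admissible for the same scale is $\asymp s$ and has the same profile.

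By Lemma \ref{lem1}, the subsequential limit laws are exactly the $\mathcal L_{\alpha(u),p(u)}$. They agree on the chosen functions, and by Section \ref{sec4B} they are not all equal. In particular, the limit (\ref{SVformula}) need not exist.

\subsection{Generic limits}

One more moment is almost always enough. Define the polynomial
\begin{equation}
R(\beta)=(1-\beta)\cdots(d-1-\beta)\,\mu_\beta(Q).
\end{equation}
By (\ref{large}), it has degree $d-1$ when $Q(m_1)\ne0$. Call $(m_1,\dots,m_d)$ \emph{regular} if $Q(m_1)\ne0$, the roots $\beta_i$ of $R$ are simple, and no three of them are in arithmetic progression.

\emph{If the first $d$ moments of a fixed model converge, in either ensemble, to a regular vector with $v>0$, then the conditions of Theorem \ref{th2} hold.}

To see this, use Section \ref{sec4A} with $K=d$ and $f=Q$. All exponents of a profile have real part below $1$, so the factors $D-k$, $k\ge1$, can be cancelled from $R_Q(D)H=0$. Thus $R(D)H=0$ for every profile, and $R(D)H=o(H)$ for the model itself as $s\to0$.

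The functions $y_i=\prod_{l\ne i}(D-\beta_l)H$ of the model satisfy $|y|\asymp H$, because $H$ is a linear combination of them, and $Dy_i=\beta_iy_i+o(|y|)$. For a real $\sigma$ different from all $\mathrm{Re}\,\beta_i$, let $\rho$ be the fraction of $|y|^2$ carried by the roots with $\mathrm{Re}\,\beta_i<\sigma$. Differentiation gives
\begin{equation}
-D\rho\ge\kappa\rho(1-\rho)-o(1)
\end{equation}
for some $\kappa>0$. Hence $\rho$ tends to $0$ or to $1$ as $s\to0$, as in the classical argument of Poincar\'e and Perron.

So all exponents of all profiles have one common real part $\alpha$. By Section \ref{sec4A}, $\alpha$ is itself a root of $R$. Regularity excludes the roots $\alpha\pm i\gamma$ and logarithmic factors, and (\ref{quadrature}) determines $p$. This gives (\ref{RV}).

The irregular vectors lie in a proper algebraic subset of $\mathbb R^d$. Indeed, fix $m_1$ with $Q^{(k)}(m_1)\ne0$ for $0\le k\le d$. At the point where all central moments vanish, (\ref{mu}) shows that the derivative of $R$ with respect to the $k$th central moment is $k^{-1}Q^{(k)}(m_1)(k-\beta)\cdots(d-1-\beta)$. For $k=2,\dots,d$ these polynomials have degrees $d-2,\dots,0$. The monic normalization of $R$ therefore covers an open set, and the algebraic conditions for irregularity do not hold identically.

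Finally, the moment vectors of Lamperti laws contain an open set. Take $\alpha=1/2$ and $p_1=p_2=1/2$. Then $Q(Y)$ has a fixed sign, so $\alpha$ is a simple root of $R$, by the proof of (\ref{positive}). This persists when $p$ is perturbed to have positive entries. Every nearby vector $(m_k)$ then has a nearby real root, and positive weights given by (\ref{quadrature}). Since the $m_k$ are polynomials in $(\alpha,p)$, the moments of $\mathcal L_{\alpha,p}$ are regular for almost every $(\alpha,p)$.

\subsection{A mixture of two stable laws}

Theorem \ref{th1} is false with only the first $2d-3$ moments. Take the Chebyshev--Lobatto points $a_j=-\cos(\pi(j-1)/(d-1))$, with weights $q_1=q_d=1/(2d-2)$ and $q_j=1/(d-1)$ otherwise. Let $p_1=p_d=1/2$.

Then $\mathcal L_{1/2,p}$ is the law of $\cos\vartheta$ for a uniform angle $\vartheta$, and $\mathcal L_{0,q}$ is its law when $\vartheta$ is uniform on the multiples of $\pi/(d-1)$. These laws share their first $2d-3$ moments. Their next moments differ, because $W$ has positive mean under the first and zero mean under the second.

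For $\eta\to0$, consider the mixtures of two one-sided stable laws and a point mass given by
\begin{equation}
h_j(s)=\eta p_j\bigl(1-e^{-\eta\sqrt s}\bigr)+\eta q_j\bigl(1-e^{-\eta s^\eta}\bigr)+r_j\bigl(1-e^{-\eta^3s}\bigr),
\end{equation}
where $r_j>0$ completes the mass of $\nu_j$. Take $n=\lceil\eta^{-2}\rceil$, or $t=1$. Admissible sequences are bounded, and along them $\eta^{-2}h(\lambda s)=p\sqrt{\lambda s}+qs^\eta+o(1)$. Every profile is thus a combination of $p\sqrt\lambda$ and $q$, and by Lemma \ref{lem1} the first $2d-3$ moments have a plateau.

For $s=1$ both terms are present. They cannot both solve $\Delta_{2d-2}=0$ with the same $m_{2d-2}$. So the moment of order $2d-2$ has no plateau along any subsequence, and the conclusion of Theorem \ref{th1} fails. The values $K_2=2$ and $K_3=4$ are therefore optimal.

\section{Concluding remarks}
\label{sec7}

The Lamperti form of weak ergodicity breaking requires no assumption on the tails, no homogeneity of the lattice, and no infinite time limit. It follows once finitely many statistics of one time average stop depending on the observation time. Since Theorem \ref{th1} is uniform in the sojourn time laws, it also covers truncated power laws, and families in which a parameter changes together with the observation time, such as the narrowing L\'evy density of \cite{SV}.

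Some questions are left open. Our $\delta$ comes from compactness and is not explicit. The list of $3d$ tests is established only for expectations taken at fixed number of jumps. For $d\ge4$, the least number of moments that works in Theorem \ref{th1} for all observables lies between $2d-2$ and $K_d$, and we have not determined it. By (\ref{logperiodic}), the only obstacle to the value $2d-2$ is a log-periodic term, of which we know no example.

\appendix

\section{Independence of the order of visits}
\label{appA}

Let the two walks use the same times $\tau_{x,i}$, independent of both sequences of sites. Put $S_x(k)=\sum_{i\le k}\tau_{x,i}$. By exchangeability,
\begin{equation}
E\bigl(1-S_x(k)/S_x(k')\bigr)=1-k/k',\qquad1\le k\le k' .
\end{equation}
For $\ell\sim n$, both walks visit $x$ a number $nP^{eq}_x(1+o(1))$ of times, in probability. The ratio of their occupation times at $x$ thus tends to $1$ in probability, uniformly in $\psi_x$. This proves the first part of (\ref{coupling}).

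For the second part, label the sojourns by $e=(x,i)$. Consider the labels that are among the first $n$ of at least one walk, and let $J_n$ count the pairs of them that the two walks order differently. Almost surely, $(x,i)$ has position $i/P_x^{eq}+o(i)$ in both walks. The members of an inverted pair are therefore $o(n)$ positions apart, uniformly over the pairs, and $J_n=o(n^2)$. Since $J_n\le4n^2$, also $EJ_n=o(n^2)$.

Take $n=\lceil M/H(1/t)\rceil$, with $M$ fixed. With probability tending to one, $n_x\ge nP_x^{eq}/2$ for all $x$. Given such counts, Markov's inequality bounds the probability that $n$ sojourns last at most $t$ by
\begin{equation}
e\prod_x\left(Ee^{-\tau_{x,1}/t}\right)^{n_x}\le e^{1-nH(1/t)/2}\le e^{1-M/2}.
\end{equation}
Suppose that they last longer than $t$ in both walks. Let $u_e$ and $u'_e$ be the durations of the parts of sojourn $e$ that precede time $t$ in the two walks, and put
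\begin{equation}
Z=\sum_e(u_e-u'_e)_+=\sum_e(u'_e-u_e)_+ .
\end{equation}
Then $|B_t-B'_t|\le(a_d-a_1)Z/t$.

If $u_e>u'_e$ and $u'_f>u_f$, then at time $t$ the first walk has begun $e$ and has not finished $f$. So $e$ precedes $f$ in that walk, and likewise $f$ precedes $e$ in the other. Multiplying the two expressions for $Z$ gives
\begin{equation}
Z^2\le\sum\min(\tau_e,t)\min(\tau_f,t),
\end{equation}
where the sum runs over the $J_n$ inverted pairs. Since $E\min(\tau_e,t)\le CtH(1/t)$, the right side has mean at most $Ct^2H(1/t)^2EJ_n=o(t^2)$. Letting $M\to\infty$ completes the proof of (\ref{coupling}).

\section{Plateaus at fixed number of jumps}
\label{appB}

Let $V$ be a fixed linear combination of the functions $s^rh_j^{(r)}(s)$. Examples are the $\Delta_k$ and the coefficients $H_r$ of $\xi^r$ in $H(s,\xi)$. Then $V(0+)=0$, and $|V'(s)|\le C\int(1+s\tau)^q\tau e^{-s\tau}\nu(\dd\tau)$ for some $q$. The inequality $\int_0^y(1+u)^{2q}e^{-u}\dd u\le C(1-e^{-y})$ and the Cauchy--Schwarz inequality give, for $s<s'$,
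\begin{equation}
\int_0^s|\dd V|\le CH(s),\qquad|V(s')-V(s)|^2\le CH(s')\bigl(H(s')-H(s)\bigr).
\label{variation}
\end{equation}

Write $e^{-\ell H(s,\xi)}=\sum_r\xi^r\mathcal E_r(s)$. Each $\mathcal E_r$ is $e^{-\ell H}$ times a polynomial of degree at most $r$ in $\ell H_1,\dots,\ell H_r$. By (\ref{variation}), its total variation on $\mathcal I_y=\{s:y\le\ell H(s)\le2y\}$ is at most $Cy(1+y)^re^{-y}$.

For small complex $\xi$, the integrand in (\ref{fixedn}) is dominated by the integrable function $CH'(s/2)$. We may therefore extract the coefficient of $\xi^k$ under the integral. An integration by parts then gives, as $\ell\to\infty$,
\begin{equation}
(-1)^k\bigl(E(A'_\ell)^k-m_k\bigr)=-\ell\sum_{i=1}^k\int_0^\infty\Delta_i\,\dd\mathcal E_{k-i}+O(\ell^ke^{-\ell}).
\label{parts}
\end{equation}
The $i$th term is bounded in absolute value by
\begin{equation}
C\sum_{y\in2^{\mathbb Z}}y^2(1+y)^ke^{-y}\sup_{\mathcal I_y}\frac{|\Delta_i|}H ,
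\end{equation}
where empty sets contribute zero and the suprema are uniformly bounded. Let $\ell\asymp n$. If $\Delta_i/H\to0$ along all admissible sequences, each supremum tends to zero, and so does the sum. This proves that the condition in Lemma \ref{lem1} is sufficient.

For necessity we use induction on $k$. The terms with $i<k$ tend to zero by the bound just given, and the left side of (\ref{parts}) tends to zero by hypothesis. Put $w(y)=n\Delta_k(H^{-1}(y/n))$ for $0<y<n$. With $\ell=\lambda n$, the remaining term gives
\begin{equation}
\lambda^2\int_0^ne^{-\lambda y}w(y)\,\dd y\to0\qquad\text{for every }\lambda>0 .
\end{equation}
By (\ref{variation}), $|w(y)|\le Cy$ and $|w(y')-w(y)|^2\le Cy'(y'-y)$ for $y<y'$. The functions $w$ are thus relatively compact for locally uniform convergence, and every limit has zero Laplace transform. Hence $w\to0$ locally uniformly, which says that $\Delta_k/H\to0$ along admissible sequences.

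For the second part of the lemma, fix $\xi$, take $G=g$, and integrate (\ref{fixedn}) by parts. The last argument applies with $y=nH(s,\xi)$ and $w=n\Delta(s,\xi)$. Indeed, $w$ is uniformly Lipschitz in $y$ because $|\partial_s\Delta|\le C\partial_sH(s,\xi)$, and $H(s,\xi)\asymp H(s)$ by concavity of the $h_j$.

\section{A bound on the order of vanishing}
\label{appC}

We count the zeros and poles of a Wronskian, a classical method \cite{VP}. Let $0\le\alpha<1$, let $\beta$ be non-real, and consider the $N=d(d-1)$ functions
\begin{equation}
f_{ij}(z)=(z+a_i)^{\alpha-1}(z+a_j)^{\beta-1},\qquad i\ne j,
\end{equation}
continued analytically from large positive $z$. With $\omega=\alpha+\beta-2$, the function $z^\omega F(1/z)$ is a nontrivial linear combination of them.

The $f_{ij}$ are linearly independent. Continuation around $-a_l$ multiplies the $f_{il}$ by $e^{2\pi i\beta}$, whose modulus is not $1$, and multiplies the others by numbers of modulus $1$. A linear relation therefore splits into relations with a fixed second index. Each of these is trivial, because the functions $(z+a_i)^{\alpha-1}$ blow up at different points. It follows that $F\not\equiv0$, and that the Wronskian of the $f_{ij}$ equals $\chi(z)\prod f_{ij}$, where $\chi$ is a nonzero rational function whose finite poles lie among the $-a_l$.

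Near $-a_l$, the $f_{ij}$ fall into three groups, of sizes $N_1=N_2=d-1$ and $N_3=(d-1)(d-2)$. They are holomorphic functions times $(z+a_l)^{\alpha-1}$, $(z+a_l)^{\beta-1}$ and $1$, respectively. Within each group, a change of basis makes the holomorphic factors vanish to orders at least $0,1,2,\dots$. The derivatives in the Wronskian lower the total order by at most $\binom N2$. So the pole of $\chi$ at $-a_l$ has order at most
\begin{equation}
\binom N2-\sum_{i=1}^3\binom{N_i}2=N_1N_2+N_1N_3+N_2N_3=(d-1)^2(2d-3).
\end{equation}

At infinity, the span of the $f_{ij}$ has a basis with leading terms $z^{\omega-k_1},\dots,z^{\omega-k_N}$, for integers $0\le k_1<\dots<k_N$. If $F=O(\xi^K)$, then $k_N\ge K$. Hence $\chi$ vanishes at infinity to order at least
\begin{equation}
\sum_lk_l+\binom N2\ge K+\binom{N-1}2+\binom N2=K+(N-1)^2 .
\end{equation}
This order cannot exceed the number of finite poles, counted with multiplicity. Therefore
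\begin{equation}
K\le d(d-1)^2(2d-3)-(N-1)^2=d(d-1)(d^2-4d+5)-1,
\end{equation}
which is the bound used in Section \ref{sec4C}.

\end{document}
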